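# Continuously varying critical exponent at the dynamical phase transition in the generalized Bose-Anderson model

Claude

*Autonomous unpublished manuscript*

**Abstract.** The critical behavior of the quenched generalized Bose-Anderson model on the cubic lattice is derived analytically for an infinite number of channels. A separatrix that comes to rest is locked to an unstable value of the phase. Deviations from it grow as $t^\nu$, where $\nu$ solves an explicit equation containing only the ratio of the initial and final order parameters. The same index fixes the time scale on both sides of the transition, collapses the trajectories, and bounds the asymptotic rotation frequency. For two-level impurities at weak coupling we prove that a separatrix exists and does come to rest. Its index is below 1 and tends to 1 as the coupling vanishes. The critical indexes are therefore not universal, and the previously fitted values 1.30, 1/2 and 1/3 cannot all be asymptotic.

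---

A quench can drive a quantum system into one of several long-time regimes, and the boundary between them is a dynamical phase transition. Quenched superconductors provide the standard example [1]. A bath usually erases such a boundary. It need not do so if the particle number is conserved, since an excited state may then have too few particles to decay.

Close to a transition the system follows the separatrix for a long time before leaving it. The departure is exponential if the separatrix ends at an ordinary saddle point. It is a power law if the separatrix ends at a scale-invariant solution, and this power then determines the critical indexes. We take this idea from the theory of critical gravitational collapse [2]. In impurity problems, scale invariance comes from the memory of a band edge. Such memory is responsible for localized superradiance [3] and for the algebraic slowing down of a particle in an ideal Bose gas [4]. Stability of rotating bound states is known for a Schrödinger field with a point nonlinearity [5]. These works do not address a separatrix.

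The Bose-Anderson model [6] couples a nonlinear oscillator to a lattice of free bosons. It has a symmetry-broken phase, the local Bose-Einstein condensate (lBEC). Simulations of its $N$-component version revealed a dynamical transition inside this phase, between relaxation and persistent rotation of the order parameter [7]. Chichinadze and Rubtsov [8] fitted the dependence on the detuning $\delta$ of the quench amplitude from its critical value. They obtained a relaxation rate $\sigma\propto|\delta|^{1/2}$, a frequency $\omega\propto|\delta|^{1/3}$ and a cloud population $N_{lBEC}\propto|\delta|^{-1/6}$. They also found a power-law instability of the separatrix, with index $1.30\pm0.03$ for every quench. To our knowledge these indexes have had no analytic theory.

In the present paper we identify the separatrix and calculate its index exactly. We work with the full lattice memory kernel and make no adiabatic or continuum approximation.

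The Hamiltonian is

$$
\hat H=\sum_j H_{SI}[\hat a_j]-\frac{V}{\sqrt N}\sum_{j,k}(\hat a_j^\dagger\hat b_k+\text{h.c.})+\sum_k\epsilon_k\hat b_k^\dagger\hat b_k, \tag{1}
$$

with $H_{SI}=\varepsilon_0\hat n+\frac12\hat n(\hat n-1)$, $\epsilon_k=2\sum_{i=1}^3(1-\cos k_i)$ and $\sum_k=\int d^3k/(2\pi)^3$. The system starts in its ground state, and $\varepsilon_0$ is changed by $\Delta\varepsilon_0$ at $t=0$. We vary $\Delta\varepsilon_0$ at fixed final $\varepsilon_0$.

For $N\to\infty$ each impurity state $\psi$ evolves under $H_{SI}-\lambda\hat a^\dagger-\bar\lambda\hat a$ [7]. Write $a=\langle\psi|\hat a|\psi\rangle=re^{i\theta}$, with $\theta$ continuous and $a(0)=r_i>0$. An integration by parts in the memory equation of Ref. [7] gives

$$
\lambda=ga-\Lambda,\qquad \Lambda=\kappa*\dot a,\qquad \kappa(t)=\sum_k\frac{V^2}{\epsilon_k}e^{-i\epsilon_kt}\equiv\int e^{-i\epsilon t}d\mu(\epsilon), \tag{2}
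$$

where $g=\kappa(0)$. Set $\alpha=V^2/4\pi$ and $\langle t\rangle=1+|t|$. Since $K\equiv\dot\kappa=-iV^2e^{-6it}J_0(2t)^3$,

$$
\kappa=\kappa_0+O(\alpha t^{-3/2}),\qquad \kappa_0=\frac{\alpha e^{-i\pi/4}}{\sqrt{\pi t}},\qquad |K|+|\dot K|\le C\alpha\langle t\rangle^{-3/2}. \tag{3}
$$

Let $\mathcal E=\langle\psi|H_{SI}|\psi\rangle-g|a|^2$, measured from its minimum. Then $\dot{\mathcal E}=-2\,\mathrm{Re}(\dot{\bar a}\Lambda)$, or

$$
\mathcal E(t)+Q[\dot a\mathbf 1_{[0,t]}]=\mathcal E(0),\qquad Q[v]=\int\Big|\int e^{i\epsilon s}v(s)\,ds\Big|^2d\mu(\epsilon). \tag{4}
$$

We truncate the occupation number at an arbitrary finite value and assume a regular lBEC phase, in the following sense. The minima of $\mathcal E$ form one nondegenerate $U(1)$ orbit, with $r=r_f>0$. The phase is the only undamped mode, a condition made precise below Eq. (10). The initial state is analytic in $\Delta\varepsilon_0$.

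Put $R=r_i/r_f$. We say that an evolution *settles* if the impurity state converges to a ground state. Our results are as follows.

(i) The final phase $\theta_*$ of a settling evolution obeys

$$
R(\sin\theta_*+\cos\theta_*)=1. \tag{5}
$$

For $R>1/\sqrt2$ the roots are $\theta_\pm=\pi/4\pm\arccos(1/\sqrt2R)$, modulo $2\pi$. Settling at $\theta_-$, which we call *relaxation*, persists under small changes of $\Delta\varepsilon_0$.

(ii) Let a quench with $R>1/\sqrt2$ settle and be critical, meaning that arbitrarily close quenches fail to settle at the same root. Then $\theta_*=\theta_+$. There are an integer $m\ge1$ and a constant $C_*\ne0$ such that

$$
\theta(t;\delta)-\theta(t;0)=C_*\delta^m t^\nu\big[1+o(1)+O(|\delta|^mt^\nu)\big]+O(\delta), \tag{6}
$$

where $\nu>0$ is the root of

$$
\boxed{\ \sqrt\pi\,\frac{\Gamma(\nu+1)}{\Gamma(\nu+1/2)}=1+\sqrt{2R^2-1}\ } \tag{7}
$$

Equation (6) holds for $t\le x_0T$, where $T=|C_*\delta^m|^{-1/\nu}$ and $x_0$ is a small constant. The term $o(1)$ vanishes as $t\to\infty$ and $\delta\to0$. A transversal crossing of the separatrix corresponds to $m=1$.

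(iii) As $\delta\to0$, $\theta(xT;\delta)$ converges for every $x>0$ to one of two functions $\Theta_\pm(x)$, selected by the sign of $C_*\delta^m$. These functions depend only on $R$. If the evolution ends in a rotating state $a_\infty e^{i\omega t}$, then

$$
\omega\le C/T\le C'|\delta|^{1/\nu},\qquad N_{lBEC}\propto\omega^{-1/2}\ge c|\delta|^{-1/2\nu}. \tag{8}
$$

(iv) Keep two adjacent occupation numbers and quench to their degeneracy point. For $n=1,2$ this is the line $-\varepsilon_0=1$ of Ref. [8]. For small $V$ the regularity assumptions hold. Let $I$ be the maximal interval of relaxing amplitudes that contains zero. At both ends of $I$ the evolution settles at $\theta_+$. At the lower end $0<\nu<1$, and $\nu\to1$ as $V\to0$. At the upper end (ii) and (iii) also apply, with $\nu<1$, unless $R=1/\sqrt2$ exactly.

We begin by reducing the dynamics near the ground state to a renewal equation. In the derivation of (i)–(iii), the constants $C,c$ do not depend on $t$ or $\delta$.

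Suppose that the state is close to the ground-state orbit for $t\ge t_1\ge1$. Choose a reference phase $\theta_*$ and coordinates $X=(\phi,y)$, where $\phi=\theta-\theta_*$ and the $U(1)$-invariant vector $y$ vanishes on the orbit. Then $a=r_fe^{i\theta_*+u}$, with $u=\mathbf d\cdot X+u_2(y)$, $\mathbf d=(i,\nabla\ln r|_{y=0})$ and $u_2=O(y^2)$.

Multiply $X$ by a smooth cutoff that rises from 0 to 1 on $[t_1,t_1+1]$. The part of the history so removed contributes a term $\Lambda_{tr}$ to $\Lambda$. This term and its derivative are $O(t^{-3/2})$. Define

$$
\mathcal Du=\partial_t(\kappa*u)=\kappa(t)u(t)-\int_0^tK(t-s)\,\Delta u\,ds,\qquad \Delta u=u(t)-u(s).
$$

We have $\Lambda=\mathcal D(a-r_i)$. For $t>t_1+1$ this gives $\Lambda/a=\mathcal D(\mathbf d\cdot X)+f$, where

$$
f=\kappa(t)\big(1-Re^{-i\theta_*-u}-u\big)+\int_0^tK(t-s)\big(e^{-\Delta u}-1+\Delta u\big)ds+\mathcal Du_2+\frac{\Lambda_{tr}}a. \tag{9}
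$$

Hamilton's equations are $\Omega(y)\dot X=\nabla\mathcal E+2r^2\,\mathrm{Re}(\nabla\bar u\,\Lambda/a)$, with $\Omega$ the symplectic matrix. Multiplying by $\Omega(0)\Omega(y)^{-1}$ and separating the linear part, we obtain $MX=S$ with

$$
\begin{aligned}
MX&=\frac{\mathcal E''X-\Omega(0)\dot X}{\sqrt2\,\alpha r_f^2}+\frac{\sqrt2}\alpha\mathrm{Re}\big[\bar{\mathbf d}\,\mathcal D(\mathbf d\cdot X)\big],\\
S&=-\frac{\sqrt2}\alpha\mathrm{Re}(\bar{\mathbf d}f)+O(|y|^2+|y||\Lambda|).
\end{aligned}\tag{10}
$$

The last remainder is analytic in $y$ and $\Lambda/a$. At earlier times we define $S=MX$.

The absence of undamped modes means that the Laplace symbol satisfies $\det M(p)\neq0$ for $\mathrm{Re}\,p\ge0$, $p\ne0$. Near $p=0$ we have $M_{\phi\phi}=\sqrt p+O(p)$ and $M_{\phi y},M_{y\phi}=O(\sqrt p)$, while $M_{yy}(0)$ is invertible. Hence $M^{-1}$ is bounded there, apart from a term $p^{-1/2}$ in its $\phi\phi$ entry.

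The only singularities of $M$ on the imaginary axis are at $p_j=0,\pm4i,\pm8i,\pm12i$, where it is analytic in $\sqrt{p-p_j}$. Each square root produces a tail $t^{-3/2}$. Therefore $X=G*S$, with $G_{\phi\phi}=(\pi\langle t\rangle)^{-1/2}+O(\langle t\rangle^{-3/2})$. The other entries of $G$, the derivative $\dot G$, and the kernel of $S\mapsto\mathcal D(\mathbf d\cdot X)$ are all $O(\langle t\rangle^{-3/2})$.

We take the source as the unknown. For a small $\gamma\in(0,1/4)$ set

$$
J=\sqrt{\pi t}\,S=(j,J_y),\qquad Z=(j,t^{-\gamma}J_y),\qquad \|Z\|_t=\sup_{s\le t}(s/t)^\gamma|Z(s)|,
$$

$$
\mathcal Kj(t)=\frac1\pi\int_0^t\frac{j(s)\,ds}{\sqrt{s(t-s)}}.
$$

The kernel bounds give, for $1\le s\le t$,

$$
\begin{aligned}
\big(|y|+|\dot X|+|\mathcal D(\mathbf d\cdot X)|+|\phi-\mathcal Kj|\big)(s)&\le Cs^{-1/2}t^\gamma\|Z\|_t,\\
|\mathcal Kj(t)-\mathcal Kj(s)|&\le C(t/s)^\gamma\sqrt{1-s/t}\;\|Z\|_t.
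\end{aligned}\tag{11}
$$

With $\kappa\to\kappa_0$ and $u\to i\phi$, the first term of Eq. (9) contributes $1+\phi-R(\sin\theta+\cos\theta)$ to $j$. Expanding in $\phi$, we arrive at

$$
\begin{gathered}
j=b+\beta\mathcal Kj+h_\phi[Z],\qquad Z_y=h_y[Z],\\
b=1-R(\sin\theta_*+\cos\theta_*),\qquad \beta=1+R(\sin\theta_*-\cos\theta_*).
\end{gathered}\tag{12}
$$

For bounded $Z$ and $Z'$ the remainder obeys

$$
|h[0]|\le Ct^{-\gamma},\qquad |h[Z]-h[Z']|\le C\big(t^{-\gamma}+\|Z\|_t+\|Z'\|_t\big)\|Z-Z'\|_t. \tag{13}
$$

Indeed, the integral in Eq. (9) is quadratic in $\Delta u$, and Eq. (11) gives $\sqrt t\int|K||\Delta u|^2ds\le C\|Z\|_t^2$. The same estimate holds for products of two differences. Terms linear in $y$ or in $\phi-\mathcal Kj$ gain a factor $t^{\gamma-1/2}\le t^{-\gamma}$. Terms quadratic in $y$ and $\Lambda$ gain $t^{2\gamma-1/2}\le1$. The $y$ components carry the explicit factor $t^{-\gamma}$.

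We can now derive Eq. (5). Suppose that $u$ is bounded, that $|y|\le\eta$ at late times, and that $|\Delta u|\le\eta$ for $t-s\le\eta't$. Put $H=\sup_{s\le t}|J|$. Equation (11) with $\gamma=0$ gives $|\Delta u|\le CH\sqrt{1-s/t}$. The recent part of the integral in Eq. (9) is thus at most

$$
C\int\tau^{-3/2}\min(\eta^2,H^2\tau/t)\,d\tau\le C\eta H/\sqrt t.
$$

The recent contributions of $u_2$ and of the last remainder in Eq. (10) obey the same bound. Everything else is $O(t^{-1/2})$. Hence

$$
|J(t)|\le C(\eta')+C\eta H, \tag{14}
$$

and $J$ is bounded if $\eta$ is small.

For a settling evolution, take its limit as $\theta_*$. Then $\eta$ can be sent to zero at late times, and we find $j\to b$. This implies $\phi\to b$, so $b=0$ and $Z\to0$. Equation (5) follows, and $\beta=1\pm\sqrt{2R^2-1}$ at $\theta_\pm$.

In the variable $\ln t$ the operator $\mathcal K$ is a convolution. Its symbol is given by $\mathcal Kt^\zeta=k(\zeta)t^\zeta$, with

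$$
k(\zeta)=\frac{\Gamma(\zeta+1/2)}{\sqrt\pi\,\Gamma(\zeta+1)}=\frac1\pi\sum_{n\ge0}\frac{c_n}{\zeta+n+1/2},
$$

where $c_n>0$ are the Taylor coefficients of $(1-x)^{-1/2}$. The sum shows that $k$ is real only for real $\zeta$. On $\zeta>-1/2$ it decreases from $\infty$ to 0, and $k(0)=1$. For small $\gamma$, the equation $\beta k=1$ therefore has no root with $\mathrm{Re}\,\zeta\ge-\gamma$ at $\theta_-$. At $\theta_+$ it has exactly one, the simple root $\nu$ of Eq. (7).

By the Paley-Wiener theorem [9], the resolvent of an integrable kernel is integrable, apart from one exponential for each simple root in the right half-plane. Applied with the weight $t^\gamma$, it gives

$$
(1-\beta\mathcal K)^{-1}h=\mathcal Bh+At^\nu\int_0^ts^{-\nu}h(s)\frac{ds}s,\qquad |\mathcal Bh(t)|\le C\|h\|_t. \tag{15}
$$

Here $A=0$ at $\theta_-$, and $A=-1/\beta k'(\nu)>0$ at $\theta_+$.

For a settling evolution $Z$ is bounded, so the last term of Eq. (15) equals $-At^\nu\int_t^\infty s^{-\nu}h\,ds/s$. This operator, $\mathcal B$ and $\|\cdot\|_t$ all preserve the bound $\min(t,n)^{-\gamma}$, with constants independent of $n$. Since $|h|\le Ct^{-\gamma}+o(1)\|Z\|_t$, we can absorb the second term and let $n\to\infty$. The result is $|Z|\le Ct^{-\gamma}$.

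For a neighboring quench we choose $\theta_*$ as the root of Eq. (5) for its own $R$, so that again $b=0$. The change of $\beta$ is included in $h$ and adds $C|\delta|$ to the bracket in Eq. (13). On any finite interval $[0,t_2]$ the solution is analytic in $\delta$.

At $\theta_-$, the quantity $\varsigma(t)=\sup_{s\le t}s^\gamma|Z|$ obeys $\varsigma\le C+C[t_2^{-\gamma}(1+\varsigma)+|\delta|]\varsigma$. Take $t_2$ large and then $\delta$ small. By continuity in $t$, $\varsigma$ stays bounded, which completes (i).

Let us turn to $\theta_+$. Keep $Z$ at its true value on $[0,t_2]$. At later times add the source $U\mathbf 1_{[t_2,2t_2]}$ to the equation for $j$. Fix $U$ so that the integral in Eq. (15) vanishes at $t=\infty$, and rewrite that integral over $[t,\infty)$. This defines a map of the space $\sup t^\gamma|Z|<\infty$, analytic in $Z$ and $\delta$.

At $\delta=0$ the critical evolution is a fixed point with $U=0$. By Eq. (13), the derivative of the map there is $O(t_2^{-\gamma})$. The implicit function theorem gives a decaying solution $Z^*$ and an analytic function $U(\delta)$. If $U$ vanished identically, all neighbors would settle at $\theta_+$. Hence $U\propto\delta^m$ to leading order.

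The difference $\xi=Z-Z^*$ between the true and the decaying solution vanishes before $t_2$. It obeys Eq. (12) with the source $-U\mathbf 1_{[t_2,2t_2]}$ and a remainder

$$
|h|\le C(t^{-\gamma}+|\delta|+\|\xi\|_t)\|\xi\|_t .
$$

Assume $\|\xi\|_t\le B|U|(t/t_2)^\nu\le\eta$. For $t\ge2t_2$ the source contributes $-cUt_2^{-\nu}$ to the integral in Eq. (15). The remainder contributes at most

$$
CB|U|t_2^{-\nu}\big[t_2^{-\gamma}+|\delta|\ln t+B|U|(t/t_2)^\nu\big].
$$

In this range $|\delta|\ln t\to0$. Choose $B$ large, then $t_2$ large and $\eta$ small. The assumed bound is reproduced with $B/2$, so it holds by continuity, and the source dominates the integral.

On finite intervals $\xi/U$ converges as $\delta\to0$. By dominated convergence, the integral divided by $U$ tends to a nonzero constant, up to $O(|U|t^\nu)$. Applying $\mathcal K$ and using $Z^*(\delta)-Z^*(0)=O(\delta)$ gives Eq. (6), which proves (ii).

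To go beyond $T_0=x_0T$ we need a bound on $\dot a$. For $t\le T_0$, $J$ is bounded and $|j|\le Cw$, where $w=t^{-\gamma}+(t/T)^\nu$. Put $H_1=1+\sup_{t\le T_0}t^{3/2}|\dot S|$ and use $\dot X=G*\dot S$.

In the $\phi\phi$ term, integrate by parts where $t-s>ctw/H_1$. This bounds it by $C\sqrt{wH_1}/t$. The other terms are at most $C\min(H_1t^{-3/2},t^{-1/2})$. Therefore

$$
|\dot X|\le CH_1^{3/5}\big(\sqrt w+t^{-1/10}\big)/t, \tag{16}
$$

and $\int|\dot X|dt\le CH_1^{3/5}$. For $s>t/2$, the geometric mean of our two bounds on $\Delta u$ is $CH_1^{3/10}(1-s/t)^{3/4}$.

Now differentiate Eq. (9), with the integral written in the variable $t-s$. The largest contribution is

$$
C\int|K||\Delta u|\big(|\dot u(t)|+|\dot u(s)|\big)ds\le CH_1^{9/10}t^{-3/2}.
$$

The terms quadratic in $y$ and $\Lambda$ add at most $C(H_1^{9/10}t^{-3/2}+H_1t^{-2})$. Thus $H_1\le C(t_2)+CH_1^{9/10}+Ct_2^{-1/2}H_1$, and $H_1$ is bounded uniformly in $\delta$. For a relaxing quench the same argument gives Eq. (16) at all times, with $w=t^{-\gamma}$.

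Energy conservation now controls the entire future. For $t>T_0$,

$$
\mathcal E(t)+Q[\dot a\mathbf 1_{[T_0,t]}]=\mathcal E(T_0)-2\,\mathrm{Re}\int_{T_0}^t\dot{\bar a}\,\Lambda_0\,ds,\qquad \Lambda_0(s)=\int_0^{T_0}\kappa(s-s')\dot a(s')\,ds'.
$$

We have $\mathcal E(T_0)\le C/T$. Integrating the last term by parts and using Eqs. (3) and (16), we bound it by $C\int_0^{T_0}\langle T_0-s\rangle^{-1/2}|\dot a|ds\le CT^{-1/2}$. Hence $\mathcal E(t)$ and $Q[\dot a\mathbf 1_{[t',t]}]$ are at most $CT^{-1/2}$ whenever $T_0\le t'<t$.

Suppose that $|a(s)-a(t')|$ takes its maximum on $[t',t]$ at $s=t$. An integration by parts gives

$$
\Big|\int_{t'}^te^{i\epsilon s}\dot a\,ds\Big|\ge\tfrac12|a(t)-a(t')|\qquad\text{for }\epsilon<1/2\langle t-t'\rangle .
$$

These energies have $\mu$-measure at least $c\langle t-t'\rangle^{-1/2}$. Shortening the interval if necessary, we conclude that

$$
|a(t)-a(t')|\le C\big(\langle t-t'\rangle/T\big)^{1/4}\qquad\text{for all }t>t'\ge T_0. \tag{17}
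$$

In a rotating state $|a_\infty|\approx r_f$, because $\mathcal E$ is small. Taking $t-t'=\pi/\omega$ in Eq. (17) yields Eq. (8). The relation $N_{lBEC}\propto\omega^{-1/2}$ is that of Ref. [8].

Equation (17) and the smallness of $\mathcal E$ also allow us to use Eq. (14) on any interval $t\le xT$. There $J$ is bounded uniformly in $\delta$. The functions $\theta(xT)$ are then uniformly Hölder continuous with exponent 1/2 on compact sets of $x>0$, and have convergent subsequences.

Replacing $K$ by $\dot\kappa_0$ in Eq. (9) changes $f$ by $O(t^{-1}\ln t)$. To see this, integrate by parts for $t-s>1$ and use Eqs. (3) and (11). Every limit therefore satisfies $\Theta=\theta_++\mathcal Kj$ and

$$
j=1+\mathcal Kj-R(\sin\Theta+\cos\Theta)+\frac{\sqrt x}2\int_0^x\frac{\Delta\Theta-\sin\Delta\Theta+1-\cos\Delta\Theta}{(x-x')^{3/2}}\,dx', \tag{18}
$$

with $\Delta\Theta=\Theta(x)-\Theta(x')$ and $j=\pm\beta x^\nu+O(x^{2\nu})$.

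The solution is unique for each sign. Two solutions differ by $O(x^{2\nu})$. On such functions $(1-\beta\mathcal K)^{-1}$ is bounded and the nonlinearity has Lipschitz constant $O(x^\nu)$, so they agree for small $x$. If they agree up to some $x$, the right-hand side of Eq. (18) has Lipschitz constant $O(\sqrt\tau\,|\ln\tau|)$ on $[x,x+\tau]$, so they continue to agree. This completes (iii).

It remains to show that a settling separatrix really occurs. For two levels, absorb the matrix element of $\hat a$ into $V$, and let $z$ be the occupation measured from its midpoint. Then $r^2+z^2=1/4$ and

$$
i\dot a=2z(ga-\Lambda),\qquad \dot z=2\,\mathrm{Im}(\bar a\Lambda),\qquad \mathcal E=gz^2. \tag{19}
$$

The initial value is $z_0=\Delta\varepsilon_0/2g$, and $R^2=1-4z_0^2$.

Here $\det M\propto p^2[1+g\int d\mu/(p^2+\epsilon^2)]$. For $\mathrm{Re}\,p>0$ the bracket is nonreal or exceeds 1. On the imaginary axis it is nonreal inside the band and equals $1-O(V^4)$ outside. The regularity assumptions thus hold for small $V$. From now on, constants are also independent of $V$ and $z_0$ unless indicated.

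The trivial quench has $\theta=0=\theta_-$. By (i), $I$ is an open interval on which $z_0^2<1/8$ and $\theta(\infty)=\theta_-\in[0,\pi/4)$.

Consider $z_0^2\le1/8$ and write $v=\dot a$. Equation (4) gives $|z|\le|z_0|$, so $r$ stays away from zero. Also $|v|\le Cg$, whence $|\Lambda|\le C\int|K|\min(1,g\tau)\,d\tau\le CV^3$. It follows that

$$
\dot\theta=-2gz\,[1+O(V)],\qquad g|z|\le C|v|,\qquad |\dot z|\le CV^3 .
$$

We measure the motion in logarithmic time by

$$
\mathcal N[v]=\iint_{s/2<s'<s}\frac{|a(s)-a(s')|^2}{(s-s')^2}\,ds'ds\ \asymp\int\frac{|\tilde v(q)|^2}{1+|q|}\,dq,\qquad \tilde v(q)=\int_0^\infty v\,s^{-iq}ds.
$$

The equivalence follows from Plancherel's theorem.

We seek a weighted energy inequality, in the spirit of Ref. [10] and of the frequency-domain methods of Ref. [9]. Multiply the equation for $\dot{\mathcal E}$ by $\sqrt s$ and integrate up to $t$. Write $v_t=v\mathbf 1_{[0,t]}$, $x=s'/s$ and $\sqrt s=(ss')^{1/4}+\sqrt s\,(1-x^{1/4})$. This gives

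$$
\sqrt t\,\mathcal E(t)+Q[s^{1/4}v_t]+W[v_t]=\alpha\sqrt{\tfrac2\pi}\int_0^tr^2\dot\theta\,ds+\int_0^t\frac{\mathcal E\,ds}{2\sqrt s}+O\big(\alpha+\alpha\|v_t\|_2^2\big), \tag{20}
$$

$$
W[v]=\frac{2\alpha}{\sqrt\pi}\,\mathrm{Re}\iint_{s'<s}e^{-i\pi/4}\,\bar v(s)v(s')\Big[\frac{1-x^{1/4}}{\sqrt{1-x}}-1\Big]ds'ds.
$$

The constant subtracted in $W$ produces the first term on the right of Eq. (20), up to $O(\alpha)$. That term is the work of a constant torque. The error $\alpha\|v_t\|_2^2$ comes from $\kappa-\kappa_0$. Its kernel is at most $C\alpha/\sqrt{s(s-s')}$, which is bounded on $L^2$ by Schur's test.

The bracket in $W$ is integrable and of bounded variation in $\ln x$, so $|W|\le C\alpha\mathcal N$. Let $Q_0$ be the form (4) for the kernel $\kappa_0$, that is, for $d\mu_0=\alpha\,d\epsilon/\pi\sqrt\epsilon$. Then

$$
Q_0[s^{1/4}v]+W[v]=\frac{\alpha}{\pi^{3/2}}\int P(q)|\tilde v|^2dq,\qquad P(q)=\mathrm{Re}\,e^{-i\pi/4}\int_0^\infty\big[(1-e^{-\tau})^{-1/2}-1\big]e^{-iq\tau}d\tau.
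$$

The key fact is that $P\ge c/(1+|q|)$. For $q\le0$ this is clear from $P=2^{-1/2}\sum_{n\ge1}c_n(n-q)/(n^2+q^2)$. For $q>0$, rotate the contour to the negative imaginary axis and sum over periods:

$$
P(q)=\frac1{1-e^{-2\pi q}}\int_0^{2\pi}e^{-q\tau}\Big[\frac1{\sqrt2}-\frac12\sqrt{\tan\frac\tau4}\Big]d\tau. \tag{21}
$$

The bracket is decreasing. It has zero mean, because $\int_0^{\pi/2}\sqrt{\tan\tau}\,d\tau=\pi/\sqrt2$. Since $e^{-q\tau}$ also decreases, $P>0$, and $P\sim1/\sqrt2q$ at large $q$. Together with $|W|\le C\alpha\mathcal N$, this gives $(1-\eta_1)Q_0[s^{1/4}v]+W[v]\ge c\alpha\mathcal N[v]$ for some $\eta_1>0$.

To pass to the lattice, note that $d\mu\ge d\mu_0$ for $\epsilon<4$, as the substitution $k_i'=2\sin(k_i/2)$ shows. Let $F$ be a Schwartz function whose Fourier transform lies between 0 and 1, equals 1 near zero, and vanishes outside $(-4,4)$. Put $v'=s^{-1/4}F*(s^{1/4}v)$ for $s>0$. The part of this convolution at $s<0$ is $O(\|v\|_2\langle s\rangle^{-2})$, so

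$$
Q_0[s^{1/4}v']^{1/2}\le Q[s^{1/4}v]^{1/2}+C\sqrt\alpha\,\|v\|_2.
$$

Moreover $v-v'=s^{-1/4}\partial_s[F_1*(s^{1/4}v)]$, with $F_1$ bounded and rapidly decaying. This is the derivative of $\langle s\rangle^{-1/4}F_1*(s^{1/4}v)$, whose $H^1$ norm is at most $C\|v\|_2$, plus a term whose norm in $L^2(s\,ds)$ is at most $C\|v\|_2$. Each of these norms dominates $\mathcal N^{1/2}$, so $\mathcal N[v-v']\le C\|v\|_2^2$. Applying the positivity to $v'$ then gives

$$
Q[s^{1/4}v]+W[v]\ge c\big(Q[s^{1/4}v]+\alpha\mathcal N[v]\big)-C\alpha\|v\|_2^2.
$$

Finally, $r^2\dot\theta\le\dot\theta/4+3g\max(z,0)^3$. Equation (20) becomes

$$
Q[s^{1/4}v_t]+\alpha\mathcal N[v_t]\le C\alpha\Big[1+\max(\theta(t),0)+\|v\|_2^2+g\int_{z>0}z^3ds\Big]+C\int_0^\infty\frac{\mathcal E\,ds}{\sqrt s}. \tag{22}
$$

We use this first for a quench in $I$, with $t\to\infty$. All terms are finite by Eq. (16), and we must absorb those on the right.

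From $\dot\Lambda=gv+K*v$ we get $\|\dot\Lambda\|_2+\|\ddot z\|_2\le Cg\|v\|_2$. Since $\|z\|_2\le C\|v\|_2/g$, interpolation gives $\|\dot z\|_2\le C\|v\|_2$, and then Eq. (19) gives $\|\dot v\|_2\le Cg\|v\|_2$. Comparing $v$ with its difference quotients over lags below $\tau$ yields

$$
\|v\|_2^2\le C\big(\mathcal N/\tau+\tau^2\|\dot v\|_2^2+\tau g^2\big).
$$

With $\tau=c/g$ we obtain $\|v\|_2^2\le Cg(1+\mathcal N)$, and hence $\int\mathcal E\,ds\le C(1+\mathcal N)$.

Split the cubic integral in Eq. (22) at $z=\eta$, and the last integral at $\sqrt s=1/\eta\alpha$. For a small fixed $\eta$ and small $V$, all multiples of $\mathcal N$ are absorbed on the left. We are left with

$$
\mathcal N\le C/\alpha+Cg\,\big|\{s:z(s)>\eta\}\big|. \tag{23}
$$

The time spent at $z>\eta$ is bounded because the impurity then radiates. Suppose $z(t)>\eta$ and $t>\ell/g$. For $|s-t|<\ell/g$,

$$
v(s)=v(t)e^{-2igz(t)(s-t)}+O(g\ell^2V).
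$$

Apply a smooth filter that equals 1 on the energies $[\eta g,g]$ and vanishes outside $[\eta g/2,2g]$. For large $\ell$ and small $V$, the filtered $v$ has modulus at least $c\eta g$ at time $t$. Its squared $L^2$ norm is at most $C(V)Q[v]\le C(V)$, by Eq. (4). The measure in Eq. (23) is thus at most $C(V)$.

We conclude that $\mathcal N+\|v\|_2\le C(V)$ throughout $I$. If $|z_0|\le\eta$, the set in Eq. (23) is empty and $\|v\|_2\le C$ uniformly in $V$.

Now consider an end of $I$, at fixed $V$. By Fatou's lemma $\mathcal N$ and $\|v\|_2$ are finite. Since $\dot v$ is bounded, $v\to0$ and $z\to0$.

Let $a_t$ be the mean of $a$ over $[t,2t]$. Because $\mathcal N$ is finite, $a-a_t$ tends to zero in mean square and in the $H^{1/2}$ seminorm on every window $[ct,Ct]$. The symbol of $\mathcal D$ is bounded by $C|p|^{1/2}$, and the distant past contributes $o(t^{-1/2})$. So $\mathcal D(a-a_t)\to0$ in $L^2(t,2t)$. Using $\Lambda=\mathcal D(a-a_t)+\kappa\,(a_t-r_i)$ in Eq. (19), we find

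$$
z(2t)-z(t)=c\sqrt t\,\big\{\mathrm{Im}\big[e^{-i\pi/4}\bar a_t(a_t-r_i)\big]+o(1)\big\}.
$$

The left side is bounded and $a_t$ is continuous in $t$. Hence $a_t$ converges to a point $a_*$ of modulus 1/2 whose phase solves Eq. (5).

To get pointwise convergence we show that $\theta$ is bounded above. Otherwise let $t_n$ be the first time at which $\theta=\arg a_*+(2n+1)\pi$. Up to $t_n$ the right side of Eq. (22) is at most $Cn$. The argument for Eq. (17), repeated with the weight $s^{1/4}$, gives

$$
|a(t)-a(t')|\le C\sqrt n\,\big(\langle t-t'\rangle/t\big)^{1/4}\qquad\text{for } t/2\le t'\le t\le t_n .
$$

So $a$ is nearly constant on intervals of length $ct_n/n^2$ in $[t_n/2,t_n]$. For lengths below 1 this follows instead from $v\to0$.

The interval $I_n=[\max(t_{n-1},t_n/2),t_n]$ thus contains a subinterval of that length on which $a\approx-a_*$. It also contains one of at least that length with mean close to $a_*$. This is either a neighborhood of a passage through $\arg a_*$ or $I_n$ itself.

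Means over subintervals of relative length at least $c/n^2$ differ by at most $C\sqrt{\ln n}$ times the $H^{1/2}$ seminorm, by the Cauchy-Schwarz inequality in Fourier space. The disjoint intervals $I_n$ therefore contribute at least $c\sum_n1/\ln n=\infty$ to $\mathcal N$, a contradiction.

So $\theta$ is bounded above, and the last continuity estimate holds with a fixed constant. Together with convergence in mean square, it gives $a\to a_*$: the evolution settles. If $R>1/\sqrt2$ it cannot settle at $\theta_-$, since relaxation is an open condition. If $R=1/\sqrt2$ the two roots coincide. In both cases $\theta_*=\theta_+$.

To locate the lower end, fix $z_0\in[-\eta,0)$ and let $V\to0$. Constants may now depend on $z_0$. Since

$$
2\,\mathrm{Im}\int_0^t\bar a\,\mathcal Da\,ds=-\int\epsilon\,\Big|\int_0^te^{i\epsilon s}a\,ds\Big|^2d\mu\le0,
$$

Eq. (19) gives $z(t)\le z_0+|\int_0^t\bar a\kappa\,ds|$. While $z\le z_0/2$, substitute $a=i\dot a/2gz+\Lambda/g$ for $s>1/g$ and integrate by parts. The integral is then at most $CV+CV^3\sqrt t$.

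Hence $z\le z_0/2$ until $t=cV^{-6}$, and $\|v\|_2^2\ge cV^{-2}$. This violates the bound $\|v\|_2\le C$ valid in $I$. The lower end therefore has $z_0\to0$, so $R\to1$ from below. Since Eq. (7) gives $\nu=1$ at $R=1$, this proves (iv).

Let us compare these results with the fits of Ref. [8]. Equation (7) increases with $R$; for example, $\nu=2$ at $R=\sqrt{17}/3$. For $m=1$, the instability, the time of the crossover to relaxation and the bound on $\omega$ all involve this one index. The values 1.30, 1/2 and 1/3 would require $\nu=1.3$, $\nu=2$ and $\nu\ge3$ respectively, so they cannot all be asymptotic. Result (iv) shows, without any hypothesis, that $\nu$ takes infinitely many values in the two-level model.

Two further statements of Ref. [8] need revision. By (i), small quenches of either sign relax, including those that raise $-\varepsilon_0$. Also, for a relaxing quench $j\to0$ and $J_y\to-\beta\nabla\ln r$. Thus $r-r_f\propto-\beta/\sqrt t$ unless $\beta$ or $\nabla r$ vanishes, and an exponential fit describes only a crossover.

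Some questions are left open. For more than two levels, regularity and settling of the critical evolution are hypotheses. Settling agrees with the simulations of Ref. [7], where the critical solution neither oscillates nor reaches the equilibrium value. We have not proved that $m=1$, nor excluded the degenerate case $R=1/\sqrt2$ at the upper end in (iv). That one side of the transition rotates forever remains a numerical finding [7,8]. Accordingly Eq. (8) is only a bound on the limiting frequency, although the scaling (iii) is exact at every fixed $t/T$.

For experiments with qubits near a band edge or with cold atoms, the useful feature is that $\theta_+$ and $\nu$ follow from two static measurements of the order parameter. Equations (5) and (7) can thus be tested without adjustable parameters. Our results concern the limit $N\to\infty$ taken before $t\to\infty$, and we make no claim about finite $N$.

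To summarize, a separatrix of the generalized Bose-Anderson model that comes to rest is a ground state locked at the unstable phase $\theta_+$ relative to the initial cloud. Its instability index is given exactly by Eq. (7) and varies continuously with the quench. This index sets the diverging time scale on both sides of the transition and bounds the rotation frequency. For two-level impurities at weak coupling, the existence of such a separatrix follows from the weighted energy inequality (22).

---

[1] R. A. Barankov and L. S. Levitov, Phys. Rev. Lett. **96**, 230403 (2006); E. A. Yuzbashyan and M. Dzero, Phys. Rev. Lett. **96**, 230404 (2006).

[2] M. W. Choptuik, Phys. Rev. Lett. **70**, 9 (1993); T. Koike, T. Hara, and S. Adachi, Phys. Rev. Lett. **74**, 5170 (1995).

[3] S. John and T. Quang, Phys. Rev. Lett. **74**, 3419 (1995).

[4] J. Fröhlich, Z. Gang, and A. Soffer, *Friction in a model of Hamiltonian dynamics*, arXiv:1110.6550.

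[5] R. Adami, D. Noja, and C. Ortoleva, arXiv:1207.5677 and arXiv:1507.04626.

[6] H.-J. Lee and R. Bulla, Eur. Phys. J. B **56**, 199 (2007); H.-J. Lee, K. Byczuk, and R. Bulla, Phys. Rev. B **82**, 054516 (2010).

[7] D. V. Chichinadze, P. Ribeiro, Y. E. Shchadilova, and A. N. Rubtsov, Phys. Rev. B **94**, 054301 (2016).

[8] D. V. Chichinadze and A. N. Rubtsov, Phys. Rev. B **95**, 180302(R) (2017); arXiv:1701.03332.

[9] G. Gripenberg, S.-O. Londen, and O. Staffans, *Volterra Integral and Functional Equations* (Cambridge University Press, 1990).

[10] Y. Giga and R. V. Kohn, Commun. Pure Appl. Math. **38**, 297 (1985).
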